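\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\val}{\operatorname{val}}

\title{The $3nj$ Symbols of $\mathfrak{su}(1,1)$:\\ Vacuum Coefficients, Rational Functions and Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recoupling coefficients of $n$ positive-discrete series representations of $\mathfrak{su}(1,1)$ are examined for two arbitrary coupling trees, every choice of vacuum and all values of the parameters. Their rank over the rational functions is shown to equal the number of certain knock-out tournaments played on one of the trees. This decides when they are the product of a vacuum coefficient and a rational function. The cases in which polynomial coefficients suffice are classified. The $9j$ symbols are found to have rank two with respect to their usual vacuum, so that their quotients by it are not rational functions of bounded degree. They are given instead by two-component orthogonal polynomials, and they are the only recoupling coefficients of polynomial type with more than one component.
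\end{abstract}

\section{Introduction}

The aim of this paper is to decide, for every pair of coupling schemes, whether the $3nj$ symbols of $\mathfrak{su}(1,1)$ are the product of a ``vacuum'' coefficient and a rational function or a polynomial. When they are not, we find exactly how many further coefficients are needed.

The $3nj$ symbols are connection coefficients between bases of orthogonal polynomials attached to binary trees \cite{LV,Ro}. The $6j$ symbols give the Racah polynomials, and special pairs of trees give Tratnik's multivariate Racah polynomials \cite{Tr}. This was shown by Iliev and Xu \cite{IX} and is explained by the higher rank Racah algebra \cite{DGVV,CFR}; see \cite{CPV} for recent work. The $9j$ symbols have been harder to place. Van der Jeugt \cite{VdJ} and Cramp\'e et al.\ \cite{Gr} expressed them through polynomials whose degree grows with the level $N$. Hoare and Rahman \cite{HR} divided them by the doubly stretched, or vacuum, coefficient and described the quotients as polynomials. Genest and Vinet \cite[Section~4.3]{GV} objected, and concluded from the first few cases that these quotients are rational functions.

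At a fixed level the symbols live on a finite grid, where every function is a polynomial. Such statements therefore have content only if the degrees are bounded independently of $N$, and this is the meaning adopted here. It will be shown that the number of independent $3nj$ symbols is an explicit integer $r$, which does not depend on the representation parameters. For the vacuum of \cite{GV} and its analogues in higher rank, $r$ is a power of $2$, apart from degenerate cases where it vanishes. The $9j$ symbols have $r=2$. Their factorization through the vacuum alone thus fails, and it will be replaced by a two-term formula with polynomial coefficients. All the cases with polynomial coefficients will then be determined.

The closest earlier independence result is that of Ebisu and Iwasaki \cite{EI}. They proved that two contiguous ${}_3F_2(1)$ series are independent over the rational functions of five free parameters. The vacuum $9j$ coefficient is a terminating ${}_3F_2(1)$ in which only three integers vary, so their theorem does not apply to it directly. Like them, we pass to commuting principal parts. We also borrow the idea of counting independent integrals by an Euler characteristic (see \cite{BBKP}), and a vanishing argument familiar from hyperplane arrangements \cite{ESV}. Our integral representation is in the spirit of the one of Granovskii and Zhedanov \cite{GZ}.

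The paper is divided as follows.
\begin{itemize}\itemsep=0pt
\item Section~\ref{S2}: coupling trees, vacuum coefficients, tournaments, statement of the results.
\item Section~\ref{S3}: the vacuum module, integral representation, classical limit.
\item Section~\ref{S4}: independence over the rational functions.
\item Section~\ref{S5}: classification of the polynomial cases, two-term formula for the $9j$ symbols.
\item Appendix~\ref{App}: upper bound for the rank.
\end{itemize}

\section{The $3nj$ problem for $\mathfrak{su}(1,1)$}\label{S2}

In this section the $3nj$ symbols and their vacua are defined, the integer $r$ is introduced and the results are stated.

\subsection{Coupling trees and canonical bases}

Let $\g=\mathfrak{sl}_2$ be the Lie algebra of vector fields $\zeta(z)\partial_z$ with $\deg\zeta\le2$. It acts on densities of weight $a$ by
\[
\pi_a(\zeta)=\zeta\partial_z+\tfrac a2\zeta'.
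\]
The generators $K_-,K_0,K_+$ correspond to $\zeta=1,z,z^2$. For $a>0$ this action on $\C[z]$ is the positive-discrete series representation of lowest weight $a/2$.

Fix $n\ge3$ and $a_1,\dots,a_n>0$, and put $d=n-2$. In the notation of \cite{GV}, $a_i=\alpha_i+1$. A set used as a subscript of a family of numbers or variables denotes a sum, as in $a_S=\sum_{i\in S}a_i$. For $S\subset\{1,\dots,n\}$, let $\Omega_S$ be the Casimir operator $K_0^2-K_+K_--K_0+\frac14$ of the diagonal action on the factors in $S$. These operators preserve the space $H_N$ of lowest weight vectors of level $N$, which consists of the translation invariant homogeneous polynomials of degree $N$ in $z_1,\dots,z_n$.

A coupling tree is a rooted binary tree with leaves $1,\dots,n$. A vertex $u$ is identified with the set of leaves below it, and its children are denoted by $u',u''$. The $d$ vertices that are neither leaves nor the root are called \emph{inner}. A tree determines an orthonormal basis $|k\rangle$ of $H_N$, indexed by non-negative integers $k_u$ of sum $N$ placed at the inner vertices and the root. One has
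\begin{equation}\label{kappa}
\Omega_u|k\rangle=\kappa_u^2|k\rangle,\qquad \kappa_u=\tfrac12(b_u-1),\qquad b_u=a_u+2\sum_{w\subset u}k_w .
\end{equation}
Up to a non-zero factor, $\langle k|$ is the functional $\Phi\mapsto P_k(\partial_z)\Phi$, where \cite{LV,Ro}
\begin{equation}\label{tree}
P_k(t)=\prod_uJ_{k_u}^{(b_{u'},b_{u''})}(t_{u'},t_{u''}),\qquad
J_k^{(\beta,\gamma)}(t,t')=\sum_{i+j=k}\frac{(-1)^it^i\,t'^j}{i!\,j!\,(\beta)_i(\gamma)_j}.
\end{equation}
This rests on the covariance of the Rankin--Cohen brackets: the map $F\mapsto J_k^{(\beta,\gamma)}(\partial_z,\partial_{z'})F|_{z=z'}$ intertwines $\pi_\beta\otimes\pi_\gamma$ with $\pi_{\beta+\gamma+2k}$.

\subsection{Vacuum coefficients and tournaments}

Let $T,T'$ be two coupling trees, and let $v$ be an inner vertex or the root of $T$. The basis of $T$ is indexed by the $d$ labels $m$ at the vertices other than $v$, the label at $v$ being $N-|m|$. The basis of $T'$ is indexed by the $d$ labels $x$ at its inner vertices. The $3nj$ symbols are regarded as functions
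\[
U_m(x)=\langle m|x\rangle
\]
on the grid $\{x\in\mathbb N^d:|x|\le N\}$, and $U_0$ is the vacuum coefficient. The case of \cite{GV} is $T=((12)(34))$, $T'=((13)(24))$ with $v$ the root. From now on $\kappa_u$ refers to the inner vertices of $T'$. These $d$ numbers are affine coordinates equivalent to $x$.

A finite family $U_{m^1},\dots,U_{m^k}$ is called \emph{dependent} if there is a bound $D$ with the following property: for infinitely many $N$, a relation $\sum_jg_j(x)U_{m^j}(x)=0$ holds on the grid, with polynomials $g_j$ of degree at most $D$ that are not all zero. The coefficients of the $g_j$ may depend on $N$ in any way. The notion is therefore insensitive to the normalization of the two bases.

Attach an extra leaf $0$ above the root. Let $A,B$ be the two children of $v$, and let $C$ be the set of remaining leaves, including $0$. This colours the leaves of $T'$ with three colours.

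Now start one player from each of the leaves $1,\dots,n$ of $T'$. At each inner vertex two players arrive, and one of them is chosen to advance. Call such a set of choices a \emph{tournament} if
\begin{itemize}\itemsep=0pt
\item the two players meeting at any inner vertex have different colours, and
\item the two players reaching the root have the colours $A$ and $B$.
\end{itemize}
Let $r$ be the number of tournaments.

Two leaves adjacent to the same vertex form a \emph{cherry}. If $T'$ has a cherry of one colour, possibly containing $0$, then $r=0$. Otherwise $r\ge1$: by induction every colour present below a vertex can be made to advance from it, and both children of the root meet $A\cup B$.

\subsection{Statement of the results}

\begin{theorem}\label{T1}
For all $T,T',v$ and all $a_1,\dots,a_n>0$, the largest size of an independent family of symbols $U_m$ is $r$. If $r\ge1$, there is such a family $U_{m^1},\dots,U_{m^r}$ with $m^1=0$. For every $m$ and all large $N$ one then has
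\[
h\,U_m=h_1U_{m^1}+\dots+h_rU_{m^r},
\]
where $h\ne0$ and the $h_j$ are polynomials in the $\kappa_u^2$ of degrees bounded independently of $N$.
\end{theorem}

For $r\geq1$, the symbols are thus all of the form ``vacuum coefficient times rational function'' if and only if $r=1$.

Suppose that $v$ is the root and $r\ge1$, so that $C=\{0\}$. The number of admissible choices below a vertex of $T'$ is $1$ at a cherry. It is unchanged when a leaf is adjoined, and it is twice the product of the two numbers when two larger subtrees are joined. Hence
\[
r=2^{c-1},\qquad c=\text{the number of cherries of $T'$ among the leaves }1,\dots,n,
\]
and the rational factorization holds exactly when $T'$ is a comb. Other vacua give other values. For instance $T=(((15)(24))3)$, $v=\{1,2,4,5\}$ and $T'=((((12)3)4)5)$ give $r=3$.

The symbols will be said to be of \emph{polynomial type} if finitely many of them suffice to write each $U_m$, for all large $N$, as a combination whose coefficients are polynomials in $x$ of degrees bounded independently of $N$.

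\begin{theorem}\label{T2}
Let $r\ge1$. The symbols are of polynomial type in the following two cases and in no other.
\begin{itemize}\itemsep=0pt
\item[\rm(I)] Two of the three colours occur only once. Then $r=1$ and, for large $N$, $U_m$ is $U_0$ times a polynomial of degree at most $|m|$ in the $\kappa_u^2$.
\item[\rm(II)] One has $n=4$, the two cherries of $T'$ on the leaves $0,\dots,4$ carry the same pair of colours, and the fifth leaf carries the third colour. Then $r=2$ and two symbols suffice.
\end{itemize}
\end{theorem}

Case (I) contains the known polynomial families. The polynomials of \cite{Gr}, for example, correspond to the $9j$ symbols with $v=\{1,2\}$. Case (II) consists of the $9j$ symbols with the vacuum of \cite{GV}, up to a permutation of the five leaves. Rational functions that cannot be replaced by polynomials do occur, for instance for $T=((12)(34))$, $T'=(((13)2)4)$ and $v$ the root.

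\begin{theorem}\label{T3}
Let $T=((12)(34))$, $T'=((13)(24))$ and let $v$ be the root. Put $\lambda=x(x+\alpha_1+\alpha_3+1)$ and $\mu=y(y+\alpha_2+\alpha_4+1)$, where $x,y$ are the labels of $T'$. Give $\lambda-\mu$ the degree $1$ and $\lambda$ the degree $2$. For all $\alpha_i>-1$, all $N\ge1$ and $m_1+m_2\le N$,
\begin{equation}\label{9j}
U_{m_1,m_2}=R_{m_1,m_2}(\lambda,\mu)\,U_{0,0}+R'_{m_1,m_2}(\lambda,\mu)\,U_{1,0},
\end{equation}
where $R_{m_1,m_2}$ and $R'_{m_1,m_2}$ are polynomials of degrees at most $m_1+m_2$ and $m_1+m_2-1$. If $m_1\ne m_2$, the symbols $U_{0,0}$ and $U_{m_1,m_2}$ are independent.
\end{theorem}

By the orthogonality of the $9j$ symbols, the vectors $(R,R')$ are orthonormal on the grid for the matrix weight $VV^{\mathsf t}$, where $V=(U_{0,0},U_{1,0})^{\mathsf t}$.

\section{The vacuum module}\label{S3}

In this section a module is constructed that contains the vectors $\langle m|$ for all large $N$ at once. Its rank over the Casimir operators of $T'$ is then related to the tournaments.

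\subsection{Construction}

Assign the points $c(i)=0,1,\infty$ of $\PP^1$ to the leaves of colours $A,B,C$. Let $N$ be an indeterminate and put $a_0=2-a_1-\dots-a_n-2N$. For $0\le i\le n$, let $\mathcal V_i$ be the Verma module generated by a vector $v_i$ with
\[
\zeta v_i=-\tfrac{a_i}2\,\zeta'(c(i))\,v_i\qquad\text{whenever $\zeta$ vanishes at $c(i)$},
\]
the derivative being taken in a local coordinate. Set
\[
\mathcal P=\mathcal V_0\otimes\dots\otimes\mathcal V_n,\qquad M=\mathcal P/\g\mathcal P .
\]
The operators $\Omega_S$ act on $M$.

Filter $\mathcal P$ by the Poincar\'e--Birkhoff--Witt (PBW) degree, giving $N$ the degree $1$. Then $\operatorname{gr}\mathcal P=\C[N,p_0,\dots,p_n]$, and the symbols of $(K_-,K_0,K_+)$ in the factor $i$ are
\[
(-p_i,0,0)\ \ (i\in A),\qquad(p_i,p_i,p_i)\ \ (i\in B),\qquad(0,0,p_i)\ \ (0\ne i\in C),\qquad(0,-N,p_0)\ \ (i=0).
\]
The diagonal generators have the symbols $p_B-p_A$, $p_B-N$ and $p_B+p_C$. Omit $p_0$, one variable of colour $A$ and one of colour $B$. The remaining $d$ variables, $N$ and these three symbols are linear coordinates. Hence $\mathcal P$ is free over $U(\g)[N]$ on the PBW monomials $p^\gamma$ in the remaining variables. It follows that $M$ is free over $\C[N]$ with basis $p^\gamma$, $\gamma\in\mathbb N^d$, and that
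\[
\operatorname{gr}M=\C[N,p_1,\dots,p_n]/(p_A-N,\ p_B-N).
\]
The symbol of $\Omega_S$ is
\begin{equation}\label{q}
q_S(p)=p_{S\cap A}\,p_{S\cap B}+p_{S\cap C}\,(p_{S\cap A}-p_{S\cap B}).
\end{equation}
Let $\F=\C(N)$ and $M_\F=\F\otimes_{\C[N]} M$. Denote by $M^{\le k}$ the $\F$-span of the $p^\gamma$ with $|\gamma|\le k$, and by $\F[\Omega]$ the polynomial ring in the $\Omega_u$ for the inner vertices $u$ of $T'$.

\subsection{Integral representation of the $3nj$ symbols}

\begin{lemma}\label{link}
To each $f\in M_\F$ one can attach, linearly and for all large integers $N$, a functional $\langle f|$ on $H_N$ such that:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $\langle\Omega_Sf|=\langle f|\Omega_S$;
\item[\rm(ii)] for each $m$ there is $e_m\in M^{\le|m|}$ such that $\langle e_m|$ is a non-zero multiple of $\langle m|$;
\item[\rm(iii)] the $e_m$ with $|m|\le k$ form a basis of $M^{\le k}$, and the $\langle p^\gamma|$ with $|\gamma|\le k$ are linearly independent for large $N$.
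\end{itemize}
\end{lemma}

\begin{proof}
For $\Phi\in H_N$ put
\[
\widetilde\Phi(s;y)=\prod_{i=1}^n(y_i-s)^{-a_i}\;\Phi\Big(\frac1{y_1-s},\dots,\frac1{y_n-s}\Big).
\]
For fixed $s$ this is the pull-back of the density $\Phi$ by a M\"obius transformation, so $\Phi\mapsto\widetilde\Phi$ commutes with the $\Omega_S$. Since $\Phi$ is homogeneous and translation invariant, $\widetilde\Phi$ is annihilated by the diagonal action of $\g$ with weights $a_i$ in $y_i$ and $2-a_0$ in $s$.

For $i\ge1$, identify $\mathcal V_i$ with the span of the derivatives at $y_i=c(i)$, on which $\zeta$ acts by $D\mapsto-D\circ\pi_{a_i}(\zeta)$. Map $\mathcal V_0$ to $(\C[s],\pi_{a_0})$ by $K_+^jv_0\mapsto(a_0)_js^j$; this is an isomorphism over $\F$. Define
\begin{equation}\label{int}
\langle\varphi\otimes D|\Phi\rangle=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}\varphi(s)\,(D\widetilde\Phi)(s)\,ds .
\end{equation}
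For an element of order $k$ the integrand is $O(|s|^{k-N})$. Acting with $\zeta$ on $\varphi\otimes D$ turns it into $\partial_s(\zeta\varphi D\widetilde\Phi)$. Each element of $\g\mathcal P$ is thus sent to zero for large $N$. This defines $\langle f|$ and proves (i).

On $H_N$ one may replace $t_{A\cup B}$ in \eqref{tree} by minus the sum of the other variables. This turns $P_m$ into
\[
P_A\,P_B\,P_C\,J_\nu^{(\beta,\gamma)}(t_A,t_B),\qquad\nu=N-|m|,\quad\beta=b_A,\quad\gamma=b_B .
\]
Here $P_A,P_B$ are the polynomials of the subtrees $A,B$, and $P_C$ is a homogeneous polynomial in the $t_i$, $0\ne i\in C$, with coefficients in $\F$. Their degrees add up to $|m|$.

Apply $(P_AP_BP_C)(\partial)$ to $\Phi$, and set $z_i$ equal to $z$, $z'$, $0$ on $A$, $B$, $C$ respectively. The result is a homogeneous polynomial $G(z,z')=\sum_{i+j=\nu}g_{ij}z^iz'^j$, and
\[
P_m(\partial)\Phi=\sum_{i+j=\nu}\frac{(-1)^ig_{ij}}{(\beta)_i(\gamma)_j}.
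\]
Cauchy's beta integral
\[
\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}s^{-\beta}(1-s)^{-\gamma}ds=\frac{\Gamma(\beta+\gamma-1)}{\Gamma(\beta)\Gamma(\gamma)},\qquad\beta+\gamma>1,
\]
shows that this is a non-zero multiple of the integral of $s^{-\beta}(1-s)^{-\gamma}G(-1/s,1/(1-s))$.

This integrand is of the form occurring in \eqref{int}. In the variables of colours $A$ and $B$, covariance shows that it is obtained, up to a constant, by applying $P_A(\partial_y)P_B(\partial_y)$ to $\widetilde\Phi$ at $y=0$ and $y=1$. In a variable of colour $C$, put $\eta=1/y$. The pull-back $\widetilde F(\eta)$ of a density $F$ satisfies $F(z)=(1+sz)^{-a}\widetilde F(z/(1+sz))$, so $F^{(k)}(0)$ is a combination of the terms $s^{k-l}\widetilde F^{(l)}(0)$. The total order is therefore at most $|m|$, which proves (ii).

Finally, the $\langle m|$ with $|m|\le k$ are linearly independent, and their number is $\dim M^{\le k}$. This gives (iii).
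\end{proof}

We write $U_f(x)=\langle f|x\rangle$, so that $U_{\Omega_uf}=\kappa_u^2U_f$.

\subsection{The classical limit}

Let $\cO\subset\F$ be the ring of rational functions bounded at $N=\infty$, and let $M_\cO$ be the $\cO$-span of the $N^{-|\gamma|}p^\gamma$. Letting $N\to\infty$ with $\theta_i=p_i/N$ gives a surjection $f\mapsto\bar f$ from $M_\cO$ onto
\[
\C[\theta]=\C[\theta_1,\dots,\theta_n]/(\theta_A-1,\ \theta_B-1).
\]
If $Z$ commutes with the diagonal action and has PBW degree at most $k$, then $N^{-k}Z$ preserves $M_\cO$. The operator $\widehat\Omega_S=N^{-2}\Omega_S$ reduces to multiplication by $q_S(\theta)$. Let $L$ be the fraction field of $\C[\theta]$, and write $q=(q_u)$ for the inner vertices $u$ of $T'$.

\begin{lemma}\label{valuation}
Let $r\ge1$. The $q_u$ are algebraically independent, $[L:\C(q)]\ge r$, and no product of a non-empty set of distinct $q_u$ is a square in $L$.
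\end{lemma}

\begin{proof}
List the inner vertices so that each precedes its ancestors. Order $\Gamma=\bigoplus_u\mathbb Z\varepsilon_u$ by calling an element positive when its first non-zero coefficient is positive.

Fix a tournament, and let $w(u)$ and $\ell(u)$ be the winner and the loser at $u$. The $\theta_{\ell(u)}$ are free generators of $\C[\theta]$, because the two finalists have the colours $A$ and $B$. Give the finalists the value $0$ and define, descending from the root,
\[
\val\theta_{\ell(u)}=\varepsilon_u-\val\theta_{w(u)}.
\]
The last term involves only strict ancestors of $u$. The values $\val\theta_{\ell(u)}$ are therefore positive and form a basis of $\Gamma$, and they define a monomial valuation of $L$. The finalists do have the value $0$, since each of their variables is $1$ minus a sum of losers' variables.

Among the leaves of $u$, the winner $w(u)$ has the smallest value and $\ell(u)$ the second smallest, since all the others lose strictly below $u$. By \eqref{q}, $q_u$ is the sum of the terms $\pm\theta_i\theta_j$ over the pairs of leaves of $u$ with different colours. Hence $\val q_u=\varepsilon_u$. This proves the first and the third assertion.

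The $r$ valuations so obtained have the same restriction to $\C(q)$. They are pairwise inequivalent, since each one determines its winners. A valuation has at most $[L:\C(q)]$ extensions to $L$ \cite[Section~3.3]{EP}, whence the second assertion.
\end{proof}

\begin{proposition}\label{upper}
The rank of $M_\F$ over $\F[\Omega]$ is at most $r$.
\end{proposition}

The proof is given in Appendix~\ref{App}. For $r=0$ it already yields Theorem~\ref{T1}, so assume from now on that $r\ge1$.

Elements of $M_\cO$ whose reductions are independent over $\C(q)$ are independent over $\F[\Omega]$. Indeed, a relation can be scaled so that its coefficients lie in $\cO[\widehat\Omega]$ and do not all reduce to zero. Lemma~\ref{valuation} and Proposition~\ref{upper} therefore give
\[
\operatorname{rank}M_\F=[L:\C(q)]=r .
\]
Fix $f_1=1,f_2,\dots,f_r\in M_\cO$ whose reductions form a basis of $L$ over $\C(q)$. Every $f\in M_\cO$ satisfies a relation
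\begin{equation}\label{star}
hf=\sum_{j=1}^rh_jf_j,\qquad h,h_j\in\cO[\widehat\Omega],\qquad\bar h\ne0 .
\end{equation}
The last condition holds after the same scaling, because the $\bar f_j$ are independent.

\section{$3nj$ symbols and rational functions}\label{S4}

It will now be shown that the functions $U_{f_j}$ satisfy no relation, even when the coefficients depend arbitrarily on $N$ and are not even in the $\kappa_u$. Theorem~\ref{T1} is then deduced.

\subsection{Independence}

\begin{proposition}\label{indep}
The functions $U_{f_1},\dots,U_{f_r}$ are independent.
\end{proposition}

\begin{proof}
Use the coordinates $\xi_u=\kappa_u/N$ on the grid. By Lemma~\ref{valuation} and Kummer theory,
\[
\mathbb L=\C(\xi)\otimes_{\C(q)}L,\qquad\xi_u^2=q_u,
\]
is a field. The $\bar f_j$ form a basis of it over $\C(\xi)$.

Suppose that there are non-trivial relations
\begin{equation}\label{rel}
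\sum_jg_j(\xi)\,U_{f_j}=0
\end{equation}
of bounded degree for infinitely many $N$. Scale each one so that its largest coefficient has modulus $1$, and pass to a sequence of $N$ along which the $g_j$ converge. Consider all the families of relations \eqref{rel} of bounded degree that converge along this sequence, and denote their limits by $\bar g_j$. Let $\mathcal R\subset\mathbb L$ be the $\C(\xi)$-span of the corresponding elements $\sum_j\bar g_j\bar f_j$. Then $\mathcal R\ne0$.

\smallskip\noindent\emph{The space $\mathcal R$ is stable under multiplication by each $\theta_i$.}
Take $S=\{i\}\cup B$ if $i\in A$, and $S=\{i\}\cup A$ otherwise. By \eqref{q}, $\Lambda=\widehat\Omega_S$ reduces to multiplication by $\theta_i$. Up to a constant, $\Omega_S$ is a sum of two-body Casimir operators. Each of these either commutes with $\Omega_u$ or is built from a vector operator for the copy of $\g$ acting on the leaves of $u$. By the Wigner--Eckart theorem, $\langle x'|\Lambda|x\rangle$ thus vanishes unless $\xi'=\xi+\sigma/N$ with $\sigma\in\{0,\pm1\}^d$. Put
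\[
\delta_u=N(\xi_u'^2-\xi_u^2)=2\sigma_u\xi_u+\sigma_u^2/N .
\]
For $k\in\{0,1,2\}^d$, let $\Lambda_k$ be obtained from $\Lambda$ by applying $k_u$ times the operation $Z\mapsto N[Z,\widehat\Omega_u]$, for each $u$. Lemma~\ref{link}(i) gives
\begin{equation}\label{comm}
\sum_{x'}\langle x'|\Lambda|x\rangle\,\delta^k\,U_f(x')=U_{\Lambda_kf}(x).
\end{equation}
The operator $\Lambda_k$ is $N^{-2-|k|}$ times an element of PBW degree at most $2+|k|$, so it preserves $M_\cO$.

Let $\Delta=\prod_u\xi_u(4\xi_u^2-N^{-2})$. Lagrange interpolation at the three values of each $\delta_u$ gives polynomials $g_{j,k}$ of bounded degree such that
\[
\Delta(\xi)\,g_j(\xi+\sigma/N)=\sum_kg_{j,k}(\xi)\,\delta^k\qquad\text{for all }\sigma .
\]
Their coefficients are polynomials in $1/N$ and in the coefficients of $g_j$, so they converge. The limit of the left-hand side does not depend on $\sigma$. Hence $\bar g_{j,0}=\bar\Delta\bar g_j$, and $\bar g_{j,k}=0$ for $k\ne0$.

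Write \eqref{rel} at the point $x'$, multiply by $\Delta(\xi)\langle x'|\Lambda|x\rangle$ and sum over $x'$. By \eqref{comm},
\[
\sum_{j,k}g_{j,k}(\xi)\,U_{\Lambda_kf_j}=0 .
\]
Apply \eqref{star} to each $\Lambda_kf_j$, and multiply by the product $h$ of the denominators. This gives a convergent family of relations of the form \eqref{rel}, whose limit corresponds to $\bar h\bar\Delta\,\theta_i\sum_j\bar g_j\bar f_j$. The claim follows.

\smallskip
The $\theta_i$ generate $\mathbb L$ as a $\C(\xi)$-algebra, so $\mathcal R$ is a non-zero ideal of a field. Thus $\mathcal R=\mathbb L$, and there are $r$ families of relations whose determinant has a non-zero limit. This determinant annihilates $U_{f_1}$ on the grid. Multiply it by its images under the sign changes of the $\xi_u$. One obtains polynomials $h^{(N)}(\xi^2)$ of bounded degree that annihilate $U_{f_1}$ and have a limit $\bar h\ne0$.

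By Lemma~\ref{link}(iii), all the coordinates of $h^{(N)}(\widehat\Omega)f_1$ in the basis $N^{-|\gamma|}p^\gamma$ vanish for large $N$ in the sequence. In the limit $\bar h(q)=0$, which contradicts Lemma~\ref{valuation}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Since $M_\F$ has rank $r$, any $r+1$ of the $e_m$ satisfy a relation over $\F[\Omega]$. For large $N$ it specializes to a non-trivial relation between the symbols.

The $e_m$ span $M_\F$, and $e_0$ is a non-zero multiple of $f_1$. One can therefore choose $e_{m^1},\dots,e_{m^r}$ independent over $\F[\Omega]$, with $m^1=0$. Adjoining any $e_m$ to them gives the formula of the theorem.

For any such independent family, \eqref{star} gives $he_{m^j}=\sum_lh_{jl}f_l$ with $\det(h_{jl})\ne0$ in $\F[\Omega]$. The determinant remains a non-zero polynomial for large $N$. A dependence among the $U_{m^j}$ would thus give one among the $U_{f_l}$, which Proposition~\ref{indep} excludes.\qed

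\section{$3nj$ symbols and polynomials}\label{S5}

In this section Theorems~\ref{T2} and~\ref{T3} are proved. Polynomial type is first seen to force the classical map $\theta\mapsto q(\theta)$ to have finite fibres, and the trees with this property are then listed.

\subsection{A necessary condition}

Suppose that the symbols are of polynomial type. Apply \eqref{star} to suitable multiples of the finitely many generating symbols, and let $h_*$ be the product of the denominators. For every $f\in M_\cO$ and all large $N$ one then has
\[
h_*U_f=\sum_jg_j(\xi)U_{f_j},
\]
with $g_j$ of bounded degree. Comparing with \eqref{star} and using Proposition~\ref{indep} gives $hg_j=h_*h_j$ for large $N$. Since $\bar h\neq0$, the $g_j$ converge, and $\bar h_*\bar h_j/\bar h$ is a polynomial in $\xi$. It is even in each variable, so it lies in $\C[q]$. It follows that
\[
\bar h_*\,\C[\theta]\subset\sum_j\C[q]\,\bar f_j .
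\]
Hence $\C[\theta]$ is a finitely generated $\C[q]$-module, and the fibres of $q$ are finite.

\subsection{The admissible trees}

Call four leaves, possibly including $0$, an \emph{obstruction} if an edge of $T'$ separates two of them, of the same colour, from the other two, which carry the two remaining colours.

An obstruction produces one of the following configurations, up to the exchange of $A$ and $B$. Here $i,j\in A$, $k\in B$ and $l,l'\in C\setminus\{0\}$. The last column gives a line, with parameter $t$ and all unlisted variables equal to zero, on which every $q_u$ is constant by \eqref{q}.
\begin{center}
\begin{tabular}{lll}
(a)&a vertex contains $i,j$ but not $k$&$\theta_i=t,\ \theta_j=1-t,\ \theta_k=1$\\
(b)&$i,j,k,l$ span the subtree $(((k\,l)j)i)$&$\theta_i=t,\ \theta_j=1-t,\ \theta_k=1,\ \theta_l=-1$\\
(c)&a vertex contains $l,l'$ but neither $i$ nor $k$&$\theta_i=\theta_k=1,\ \theta_l=-\theta_{l'}=t$\\
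(d)&a vertex contains $i,k$ but not $l$&$\theta_i=\theta_k=1,\ \theta_l=t$
\end{tabular}
\end{center}
When $A$ and $B$ are exchanged, the sign of $\theta_l$ is reversed.

To see that the list is complete, note that the side of the separating edge not containing $0$ is a vertex. If the repeated colour is $C$, this gives (c) or (d). If it is $A$, then either (a) holds at once, or a vertex contains $k,l$ but neither $i$ nor $j$. In the latter case the four leaves span $((k\,l)(i\,j))$, which is (a), or a subtree of the form (b). Symbols of polynomial type therefore admit no obstruction.

Assume that there is no obstruction and that (I) fails. Then two colours $c,c'$ each occur at least twice; let $c''$ be the third. Choose two leaves of colour $c$, two of colour $c'$ and one of colour $c''$. They span an unrooted tree with two cherries and a middle leaf. A cherry of one colour, or one containing $c''$, would give an obstruction. Both cherries thus have the colours $c,c'$.

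It follows that, in the tripod spanned by the leaf of colour $c''$ and the two leaves of colour $c'$, every leaf of colour $c$ is attached to one of the two legs of colour $c'$, and no two are attached to the same leg. So $c$ occurs exactly twice, and likewise $c'$. A second leaf of colour $c''$ would also be attached between the two cherries, and would give an obstruction. This is case (II).

\subsection{The two polynomial cases}

In case (I), formula \eqref{q} shows that each $q_u$ is divisible by $N$ in $\operatorname{gr}M$. Hence $\Omega_uM^{\le k}\subset M^{\le k+1}$. The monomials of degree at most $k$ in the $\Omega_u$, applied to $1$, thus lie in $M^{\le k}$. They are linearly independent by Lemma~\ref{valuation}, and their number is $\dim M^{\le k}$. They therefore form a basis, which proves the assertion of (I).

In case (II) there are two inner vertices. If $C=\{0\}$, their symbols are $p_ip_k$ and $(N-p_i)(N-p_k)$, with $i\in A$ and $k\in B$. If instead $A$ is the single leaf, they are $-p_kp_l$ and $N(p_k+p_l)-p_kp_l$, with $k\in B$ and $l\in C$. The case of $B$ is symmetric.

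Let $Y$ be the first Casimir operator and $X$ the difference of the two. In suitable coordinates $p,p'$, the symbol of $Y$ is $\pm pp'$, and that of $X$ is $\pm N(p+p')$ up to a multiple of $N^2$. Hence $X$ raises the index $k$ of $M^{\le k}$ by at most $1$, and $Y$ raises it by at most $2$. The elements
\[
X^iY^j\cdot1\quad(i+2j\le k),\qquad X^iY^j\cdot p\quad(i+2j\le k-1)
\]
of $M^{\le k}$ are independent, because $1$ and $p$ are independent over the symmetric functions of $p,p'$. Their number is $\dim M^{\le k}$, since $(1+t)/((1-t)(1-t^2))=(1-t)^{-2}$. So $M_\F$ is free of rank two, generated by $e_0$ and a suitable $e_m$ with $|m|=1$. This completes the proof of Theorem~\ref{T2}.\qed

\subsection{The $9j$ symbols}

To obtain \eqref{9j} at every level we use the polynomials \eqref{tree} directly. Functionals on $H_N$ are homogeneous polynomials of degree $N$ modulo $t_1+t_2+t_3+t_4$. On setting $t_2=1-t_1$ and $t_4=-1-t_3$, they become the polynomials of degree at most $N$ in $t_1,t_3$. The functional $\langle m_1,m_2|$ is then the product of a polynomial of degree $m_1$ in $t_1$ and one of degree $m_2$ in $t_3$.

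Up to an additive constant, $\Omega_{\{i,j\}}$ acts on the homogeneous polynomials as
\[
L_{ij}=-t_it_j(\partial_i-\partial_j)^2+(a_jt_i-a_it_j)(\partial_i-\partial_j).
\]
The operators $Y=L_{13}$ and $X=L_{13}-L_{24}$ multiply $U_f$ by $\lambda$ and $\lambda-\mu$. Represent $f=t_1^it_3^j$ by $t_1^it_3^j(t_1+t_2)^\nu$, with $\nu=N-i-j$. Modulo terms of lower degree, one finds
\begin{align*}
Yf&=-\nu(\nu-1)\,t_1t_3\,f,\\
Xf&=\nu\big[(\nu-1+2j+a_3+a_4)\,t_1-(\nu-1+2i+a_1+a_2)\,t_3\big]f .
\end{align*}
The polynomials of degree at most $1$ are thus spanned by $1$, $t_1$ and $X\cdot1$. Let $2\le k\le N$. Modulo lower degrees, $Y$ applied in degree $k-2$ gives all the monomials of degree $k$ divisible by $t_1t_3$. The two remaining monomials are obtained from $Xt_1^{k-1}$ and $Xt_3^{k-1}$. None of the coefficients involved vanishes, so \eqref{9j} follows by induction on $k$.

Finally, up to a scalar, $e_{m_1,m_2}$ reduces to
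\[
J_{m_1}^{(a_1,a_2)}(\theta_1,1-\theta_1)\,J_{m_2}^{(a_3,a_4)}(\theta_3,1-\theta_3),
\]
which has exact degrees $m_1$ and $m_2$ in the two variables. The functions $q_{13}=\theta_1\theta_3$ and $q_{24}=(1-\theta_1)(1-\theta_3)$ are symmetric in $\theta_1,\theta_3$. For $m_1\ne m_2$ the reduction is not symmetric, so $e_{0,0}$ and $e_{m_1,m_2}$ are independent over $\F[\Omega]$. As $r=2$, the argument of Section~4.2 shows that the corresponding symbols are independent. This proves Theorem~\ref{T3}.\qed

\section{Conclusion}

The rank of the $3nj$ symbols of $\mathfrak{su}(1,1)$ over the rational functions has been determined for all trees, vacua and positive parameters, and the cases of polynomial type have been classified. The $9j$ symbols are seen to be exceptional: with their usual vacuum they need two components, and no other recoupling coefficients are of polynomial type with more than one.

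Some questions remain. Apart from Theorem~\ref{T3}, the degrees of the coefficients and the level from which the formulas hold have not been made explicit in general. It would also be of interest to know whether the same tournaments govern the recoupling coefficients of $\mathfrak{su}_q(1,1)$.

\appendix
\section{Upper bound for the rank}\label{App}

This appendix proves Proposition~\ref{upper}. A generic fibre of $M$ is shown to be a quotient of a twisted de Rham cohomology group of dimension $r$.

\subsection{Reduction to generic parameters}

The module $M$ can be defined with indeterminate $a_i$, and it is then free over $\mathbb Q[a_1,\dots,a_n,N]$. A non-trivial relation between $r+1$ elements stays non-trivial when the $a_i$ are specialized one at a time, provided that common factors of its coefficients are cancelled at each step. It thus suffices to bound the generic rank.

Regard $T'$ as a trivalent tree with leaves $0,\dots,n$; below, ``vertex'' means trivalent vertex. Its $d$ internal edges lie just above the inner vertices. Attach to all the edges complex numbers $b_e$ that are algebraically independent over $\mathbb Q$, with $b_e=a_i$ on the edge of the leaf $i$. The generic rank is the dimension of
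\[
W=M\Big/\sum_{e\ \mathrm{internal}}\big(\Omega_e-\tfrac14(b_e-1)^2\big)M .
\]

For a vertex, let $\mathcal K$ be the quotient of $U(\g\oplus\g\oplus\g)$ by the left ideal generated by the diagonal copy of $\g$ and by the three elements $\Omega^{(j)}-\frac14(b_{e_j}-1)^2$, where $e_1,e_2,e_3$ are the edges at this vertex. Suppose that $M_1,M_2$ have the first two central characters. The coinvariants of $M_1\otimes M_2\otimes\mathcal K$ under the first two copies of $\g$ are then the quotient of $M_1\otimes M_2$ by $\Omega-\frac14(b_{e_3}-1)^2$, and the third copy acts on it diagonally. Apply this from the leaves to the root, where the Casimir condition is automatic in the coinvariants with $\mathcal V_0$. One obtains
\begin{equation}\label{W}
W\cong\Big(\bigotimes_i\mathcal V_i\otimes\bigotimes_u\mathcal K_u\Big)\Big/\sum_e\g_e\,(\cdots),
\end{equation}
where $\g_e$ acts diagonally on the two factors at the ends of the edge $e$.

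\subsection{The vertex modules}

Give an internal edge the weight $b_e$ at one end and $2-b_e$ at the other. Give the edge of the leaf $i$ the weight $a_i$ at its trivalent end. At a vertex with weights $\beta_1,\beta_2,\beta_3$, let $Y\cong PGL_2$ be the variety of triples of distinct points of $\PP^1$. Consider on $Y$ the invariant multivalued density
\[
\psi=(w_1-w_2)^{(\beta_3-\beta_1-\beta_2)/2}(w_1-w_3)^{(\beta_2-\beta_1-\beta_3)/2}(w_2-w_3)^{(\beta_1-\beta_2-\beta_3)/2}.
\]
As a density it is regular and non-zero at $w_j=\infty$. Acting on $\psi$ through the $\pi_{\beta_j}$ gives a map $\mathcal K\to\C[Y]\psi$.

\begin{lemma}
This map is an isomorphism.
\end{lemma}

\begin{proof}
The statement is an instance of Beilinson--Bernstein localization. We give a direct proof with harmonic polynomials, in the manner of Kostant.

The three quadratic invariants of two vectors in $\g^*\cong\C^3$ form a regular sequence, since their common zeros, the pairs of proportional isotropic vectors, have dimension $3$. Let $\mathcal H\subset S(\g\oplus\g)$ be a graded $\g$-stable complement of the ideal that they generate. Then $S(\g\oplus\g)$ is the tensor product of $\mathcal H$ with the polynomial ring in these invariants. Also, $\mathcal H$ maps onto $\mathcal K$ by symmetrization. It thus suffices to show that the composite map $\mathcal H\to\C[Y]$ is bijective.

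Write $\pi_{\beta_j}(\zeta)\psi=\mu_j(\zeta)\psi$. The maps $\mu_j:Y\to\g^*$ are equivariant and linear in $\beta$, and their sum is zero. The terms of top degree in $\beta$ in the Casimir identities show that $\mu_j$ has squared length $\beta_j^2/4$. For generic $\beta$, the pair $(\mu_1,\mu_2)$ therefore identifies $Y$ with the variety of pairs having a given non-degenerate Gram matrix. This variety is smooth and is a single free orbit of $SO_3=PGL_2$. Consequently, evaluation at $(\mu_1,\mu_2)$ is a bijection $\mathcal H\to\C[Y]$.

The isotypic components of $\C[Y]$ are finite-dimensional. On each of them the composite map is a square matrix of polynomials in $\beta$ with rational coefficients. In a homogeneous basis of $\mathcal H$, the parts of top degree of its columns form the matrix of the evaluation map. Its determinant is thus a non-zero polynomial, and it does not vanish at algebraically independent $\beta_j$.
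\end{proof}

\subsection{Gluing}

We may now replace $\bigotimes_u\mathcal K_u$ in \eqref{W} by $\C[\prod_uY_u]\,\Psi$, where $\Psi=\prod_u\psi_u$.

Consider an internal edge, with coordinates $w,w'$ and weights $b,2-b$ at its two ends. Its diagonal generators satisfy the operator identity
\[
K_+-K_0\circ(w+w')+K_-\circ ww'=(b-1)(w-w').
\]
Let $G$ be a regular function vanishing on $w=w'$. Then $F=G/(w-w')$, $(w+w')F$ and $ww'F$ are regular, including at infinity. Applying the identity to $F\Psi$ shows that $G\Psi$ is zero in $W$.

Consider next the edge of a leaf $i$, and choose the coordinate so that $c(i)=0$. Taking coinvariants with $\mathcal V_i$ amounts to dividing by the images of $w\partial_w$ and $w^2\partial_w+a_iw$. Since
\[
(w^2\partial_w+a_iw)-w\partial_w\circ w=(a_i-1)w,
\]
the functions vanishing on $w=c(i)$ also give zero in $W$.

Hence $W$ is a quotient of $\C[X]\,\omega$. Here $X$ is the closed subvariety of $\prod_uY_u$ defined by all these equalities, and $\omega$ is the restriction of $\Psi$. In other words, $X\subset(\PP^1)^d$ is the smooth affine variety of all assignments of a point $w_e$ to each internal edge such that adjacent edges receive different points, the edge of the leaf $i$ receiving $c(i)$. If $T'$ has a cherry of one colour, then $X$ is empty and $W=0$. We exclude this case from now on.

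The density $\omega$ has weight $2$ in each variable, so it is a multivalued top form. The algebra $\g_e$ of an internal edge acts on $\C[X]\omega$ by Lie derivatives, $F\omega\mapsto d(F\iota_\zeta\omega)$. These vector fields generate the tangent sheaf of the affine variety $X$, so the forms $F\iota_\zeta\omega$ span all the twisted $(d-1)$-forms. Thus $W$ is a quotient of the top algebraic de Rham cohomology of a rank one connection on $X$ with regular singularities.

By Deligne's comparison theorem \cite[II.6.2]{De}, the algebraic de Rham cohomology of such a connection is the cohomology of its local system $\mathcal L$ of flat sections. Therefore
\[
\dim W\le\dim H^d(X,\mathcal L).
\]

\subsection{The Euler characteristic}

Take a point of $(\PP^1)^d\setminus X$. Join two edges when they are adjacent and receive the same point, and choose a connected component $E$ with at least two edges. It contains an internal edge, as no cherry has a single colour. Rotate the coordinates of the internal edges of $E$ simultaneously about their common value. This defines a circle action on the intersection of $X$ with a small polydisc.

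The monodromy of $\mathcal L$ along an orbit is $e^{\pm2\pi i\sigma}$, where $\sigma$ is the sum of the exponents of $\omega$ over the adjacent pairs in $E$. Each vertex having at least two edges in $E$ contributes to $\sigma$ a term $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$. Among these vertices take one nearest to the root. The parameter $b_e$ of the edge above it occurs exactly once in $\sigma$, so $\sigma\notin\mathbb Z$.

A full turn acts on the cohomology of the local complement both as the identity and as the scalar $e^{\pm2\pi i\sigma}\ne1$. This cohomology therefore vanishes. Since this holds at every boundary point, $H^k(X,\mathcal L)=H^k_c(X,\mathcal L)$ for all $k$. On a smooth affine variety of dimension $d$, the first group vanishes for $k>d$ and the second for $k<d$ (Andreotti--Frankel theorem and Poincar\'e duality). Hence
\[
\dim H^d(X,\mathcal L)=(-1)^d\chi(X).
\]

It remains to compute $\chi(X)$, by integration with respect to the Euler characteristic from the leaves to the root. Let $\phi_u(w)$ be the Euler characteristic of the space of positions of the edges below $u$, when the edge above $u$ is at $w$. Then
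\[
\phi_u(w)=\iint[\,w,w',w''\text{ distinct}\,]\;d\rho_{u'}(w')\,d\rho_{u''}(w''),
\]
where $\rho$ is the point mass $\delta_{c(i)}$ for a leaf $i$, and $\phi\,d\chi$ for an inner vertex.

We claim that $\phi_u$ is $(-1)^{|u|-2}$ times a sum of indicator functions of sets $\PP^1\setminus\{c,c'\}$. There is one term for each admissible set of choices strictly below $u$ that brings players of distinct colours $c,c'$ to $u$. Indeed, such an indicator function gives the measure $d\chi-\delta_c-\delta_{c'}$. The term $d\chi$ contributes nothing at the next vertex, because $\PP^1$ with two points removed has Euler characteristic zero. The other two terms are the two possible winners, each with a minus sign. The claim follows by induction.

At the root $w=c(0)=\infty$, which selects the finalists of colours $A$ and $B$. Thus $\chi(X)=(-1)^dr$, and $\dim W\le r$.\qed

\end{document}
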